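\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cSym}{\mathcal{S}\mathit{ym}}
\newcommand{\cSymd}{\mathcal{S}\mathit{ymd}}
\newcommand{\cSkew}{\mathcal{S}\mathit{kew}}
\newcommand{\cAlt}{\mathcal{A}\mathit{lt}}
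\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Sch}{\mathfrak{Sch}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\und}{\underline{\hspace{2ex}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}
\title[Quadratic Pairs]{A Short Proof of the Classification of Quadratic Pairs over a Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Gille, Neher, and Ruether classified the quadratic pairs with a given involution on an Azumaya algebra over a scheme, and found two cohomological obstructions governing their existence. We deduce their theorems from one application of Yoneda's lemma to the sheaf of symmetric elements. The proof uses only that the trace form is regular and that the involution is self-adjoint for it, so it applies to involutions of any type. We also give short examples in which the obstructions do not vanish.
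\bigskip

\section*{Introduction}
This paper concerns quadratic pairs on Azumaya algebras over a scheme $S$, with no hypothesis on $S$ and in particular none on the invertibility of $2$. These pairs serve to describe groups of type $D$ in all characteristics. Over a field they are due to Knus, Merkurjev, Rost, and Tignol \cite[\S5]{KMRT}. Calm\`es and Fasel \cite{CF} carried them over to schemes, working with sheaves on the big fppf site, as we do here.

Let $\cA$ be an Azumaya $\cO$--algebra with reduced trace $\Trd$ and an involution $\sigma$ of the first kind. Consider the subsheaves
\begin{align*}
\cSym&=\Ker(\Id-\sigma), & \cAlt&=\Ima(\Id-\sigma),\\
\cSkew&=\Ker(\Id+\sigma), & \cSymd&=\Ima(\Id+\sigma),
\end{align*}
and let $\xi\colon \cA/\cAlt\to\cSymd$ be induced by $\Id+\sigma$. A \emph{semi-trace} is a linear form $f\colon\cSym\to\cO$ with $f(a+\sigma(a))=\Trd(a)$ for all sections $a$ of $\cA$. The involution is \emph{orthogonal} if it is locally adjoint to a regular symmetric bilinear form, and a \emph{quadratic pair} $(\sigma,f)$ consists of an orthogonal involution and a semi-trace. An orthogonal involution is \emph{locally quadratic} if $1\in\cSymd(S)$.

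The following are the two main theorems of Gille, Neher, and Ruether \cite{GNR}. We prove them in Theorems \ref{thm_classification} and \ref{thm_obstructions}.

\begin{introthm}\label{thm_A}
If $\sigma$ is locally quadratic, then the quadratic pairs $(\sigma,f)$ on $\cA$ correspond bijectively to the sections $\lambda\in(\cA/\cAlt)(S)$ with $\xi(\lambda)=1$, via $f=\Trd(\lambda\und)$.
\end{introthm}

The connecting maps of the surjections $\Id+\sigma$ and $\xi$ send $1\in\cSymd(S)$ to the \emph{strong obstruction} $\Omega(\cA,\sigma)\in H^1(S,\cSkew)$ and to the \emph{weak obstruction} $\omega(\cA,\sigma)\in H^1(S,\cSkew/\cAlt)$, respectively.

\begin{introthm}\label{thm_B}
Suppose that $\sigma$ is locally quadratic.
\begin{enumerate}[label={\rm(\roman*)}]
\item The class $\Omega(\cA,\sigma)$ vanishes exactly when $(\sigma,f|_{\cSym})$ is a quadratic pair for some linear form $f\colon\cA\to\cO$. Every such $f$ equals $\Trd(\ell\und)$ for some $\ell\in\cA(S)$ satisfying $\ell+\sigma(\ell)=1$.
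\item The class $\omega(\cA,\sigma)$ vanishes exactly when $\sigma$ belongs to a quadratic pair.
\end{enumerate}
\end{introthm}

The proof in \cite{GNR}, like those of its precursors \cite[5.7]{KMRT} and \cite[4.2.0.12]{CF}, rests on extending a semi-trace locally from $\cSym$ to $\cA$. It has the following steps.
\begin{enumerate}[label={\rm(\roman*)}]
\item For orthogonal $\sigma$, the modules $\cSym$ and $\cAlt$ are locally direct summands of $\cA$, and their ranks are computed \cite[2.4]{GNR}.
\item Each is the orthogonal complement of the other, by a rank count and Nakayama's lemma \cite[2.7.0.29]{CF}, \cite[2.6]{GNR}.
\item Kernels of maps of quasi-coherent modules have no higher fppf cohomology on affine schemes. As these kernels need not be quasi-coherent, the big and small flat sites are compared \cite[1.8]{GNR}.
\item The classification is derived over affine schemes and then glued \cite[3.12, 3.17, 3.18]{GNR}.
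\end{enumerate}
The later papers \cite{Ru1,Ru2,MR} quote the result from \cite{GNR}, and we know of no other proof.

We dispense with (i)--(iii), and we never extend a form. Over an affine scheme, $\cSym$ is represented by the symmetric algebra of the cokernel of $\Id-\sigma$, whether or not that cokernel is projective. A function on $\cSym$ is therefore an element of this algebra, and it is linear exactly when it has degree one. Hence $\cSym^\vee\cong\cA/\cAlt$. Under this isomorphism the equation defining a semi-trace reads $\xi(\lambda)=1$, and both theorems follow. Orthogonality of $\sigma$ plays no role.

The ingredients have the following sources. The map $\lambda\mapsto\Trd(\lambda\und)$ is the one constructed in \cite[3.17]{GNR}, and Ruether writes it down for arbitrary $\lambda$ in \cite[\S1.2]{Ru1}. The representing scheme is Grothendieck's $\mathbf{V}$ construction \cite[I, 4.6]{SGA3}. That its linear functions recover the given module is the known reflexivity of modules viewed as functors, see \cite{AS,NSS}; we include the few lines which prove it. Our contribution is the observation that this replaces the structure theory and the vanishing theorem above.

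\subsection*{Contents}
Section \ref{sec_prelim} fixes conventions and states the standard facts we use. Section \ref{sec_duality} computes the dual of $\cSym$. Theorem \ref{thm_A} is deduced in Section \ref{sec_pairs}, and Theorem \ref{thm_B} in Section \ref{sec_obs}, where we also recover the vanishing of the obstructions over affine schemes. Section \ref{sec_examples} is not needed for these results. It gives short examples of the three kinds of non-vanishing found in \cite[\S6]{GNR}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The Site $\Sch_S$}
All sheaves are on the big fppf site $\Sch_S$ of schemes over $S$, with structure sheaf $\cO\colon T\mapsto\Gamma(T,\cO_T)$. Images and quotients are formed as sheaves, and we omit restrictions of sections from the notation. A linear form on an $\cO$--module $\cM$ is a morphism of $\cO$--modules $\cM\to\cO$. It can therefore be evaluated on sections over \emph{any} $S$--scheme. The sheaf of linear forms is denoted by $\cM^\vee$.

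\subsection{Cohomology}
A short exact sequence $0\to\cF'\to\cF\to\cF''\to0$ of abelian sheaves gives an exact sequence
\begin{equation}\label{eq_connecting}
\cF(S)\longrightarrow\cF''(S)\longrightarrow H^1(S,\cF').
\end{equation}
Here $H^1$ may be read as \v{C}ech or as derived functor cohomology, since the two agree in degree one \cite[III.2.10, III.4.5]{M}.

\subsection{The Trace Form}
Throughout, $\cA$ is an Azumaya $\cO$--algebra, that is, an algebra locally isomorphic to matrix algebras $\Mat_n(\cO)$, and $\sigma$ is an $\cO$--linear anti-automorphism of $\cA$ with $\sigma^2=\Id$. We put $\langle a,b\rangle=\Trd(ab)$ and use two standard facts \cite[2.5.3.16, 2.7.0.28]{CF}.

First, this symmetric form is \emph{regular}, meaning that it identifies $\cA$ with $\cA^\vee$. Indeed, locally the matrix units $(E_{ij})$ and $(E_{ji})$ are dual bases. Since $\cA$ is finite locally free, regularity gives for each affine $U=\Spec(R)$ in $\Sch_S$ a bijection
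\begin{equation}\label{eq_regular}
\cA(T)\iso\Hom_R\big(\cA(U),\cO(T)\big),\qquad s\mapsto\langle\und,s\rangle,
\end{equation}
natural in the $U$--scheme $T$.

Second, $\Trd\circ\sigma=\Trd$, because by Skolem--Noether $\sigma$ is locally the transpose followed by an inner automorphism. Consequently
\begin{equation}\label{eq_adjoint}
\langle\sigma(a),b\rangle=\langle a,\sigma(b)\rangle.
\end{equation}

\section{Symmetric Elements and Duality}\label{sec_duality}

\begin{prop}\label{prop_duality}
The morphism $\cA\to\cSym^\vee$, $\ell\mapsto\langle\ell,\und\rangle|_{\cSym}$, induces an isomorphism
\[
\cA/\cAlt\iso\cSym^\vee,\qquad\lambda\mapsto f_\lambda.
\]
\end{prop}

\begin{proof}
Let $U=\Spec(R)\in\Sch_S$ be affine, and put $A=\cA(U)$ and $C=A/(\Id-\sigma)A$. It suffices to show that the morphism induces a bijection
\begin{equation}\label{eq_affine}
C\iso\cSym^\vee(U),
\end{equation}
because $\cA/\cAlt$ is the sheafification of the presheaf cokernel of $\Id-\sigma$ and every scheme is covered by affine ones.

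Let $P=\bigoplus_{d\geq0}P_d$ be the symmetric algebra of the $R$--module $C$, so that $P_1=C$. Let $T$ be a $U$--scheme. For $a\in A$ and $s\in\cA(T)$ we have $\langle a-\sigma(a),s\rangle=\langle a,s-\sigma(s)\rangle$ by \eqref{eq_adjoint}. So by \eqref{eq_regular}, $s$ is symmetric if and only if $\langle\und,s\rangle$ factors through $C$, and
\[
\cSym(T)\cong\Hom_R\big(C,\cO(T)\big)=\Hom_{R\text{-alg}}\big(P,\cO(T)\big).
\]
Thus $\Spec(P)$ represents $\cSym|_U$. By Yoneda's lemma, the morphisms of sheaves of sets $\cSym|_U\to\cO|_U$ correspond bijectively to the elements of $P$. The class in $P_1$ of $\ell\in A$ corresponds to the linear form $\langle\ell,\und\rangle$.

It remains to see that if $p=\sum_d p_d\in P$ corresponds to a linear form $f$, then $p\in P_1$. Let $t$ be an indeterminate, and let $s\in\cSym(\Spec(P[t]))$ be given by the inclusion $C\to P[t]$. The section $ts$ is given by $c\mapsto tc$, so
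\[
\sum_d p_d\,t^d=f(ts)=t\,f(s)=p\,t\qquad\text{in }P[t].
\]
Comparing the coefficients of $t$ gives $p=p_1$.
\end{proof}

\section{Classification of Quadratic Pairs}\label{sec_pairs}

Theorem \ref{thm_A} is the orthogonal case of the next statement, in which we view $\xi$ as taking values in $\cA$.

\begin{thm}[Classification]\label{thm_classification}
The map $\lambda\mapsto f_\lambda$ is a bijection
\[
\{\lambda\in(\cA/\cAlt)(S)\mid\xi(\lambda)=1\}\iso\{\text{semi-traces of }(\cA,\sigma)\}.
\]
In particular, a semi-trace can exist only if $1\in\cSymd(S)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop_duality}, every linear form on $\cSym$ is $f_\lambda$ for a unique $\lambda\in(\cA/\cAlt)(S)$. Let $a$ be a section of $\cA$. Locally $\lambda$ is the class of a section $\ell$ of $\cA$, and \eqref{eq_adjoint} gives
\[
f_\lambda(a+\sigma(a))=\langle\ell,a+\sigma(a)\rangle=\langle\ell+\sigma(\ell),a\rangle=\langle\xi(\lambda),a\rangle.
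\]
Since $\Trd(a)=\langle1,a\rangle$ and the trace form is regular, $f_\lambda$ is a semi-trace if and only if $\xi(\lambda)=1$.
\end{proof}

\begin{remark}
In \cite{MR}, semi-traces are defined on the open subsets of $S$ only. For orthogonal $\sigma$ this gives the same notion. Indeed, $\cA$ is then locally $\cM\otimes\cM$, where $\cM$ has a finite basis $(m_i)$ and $\sigma$ switches the factors. The elements $m_i\otimes m_i$ and $m_i\otimes m_j+m_j\otimes m_i$, $i<j$, form a local basis of $\cSym$. So $\cSym$ is a vector bundle, and it has the same linear forms on either site.
\end{remark}

\section{The Strong and Weak Obstructions}\label{sec_obs}

In this section we assume that $1\in\cSymd(S)$.

\begin{defn}[{\cite[5.1]{GNR}}]
The classes $\Omega(\cA,\sigma)$ and $\omega(\cA,\sigma)$ are the images of $1$ under the connecting maps of, respectively,
\begin{gather*}
0\to\cSkew\to\cA\xrightarrow{\Id+\sigma}\cSymd\to0,\\
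0\to\cSkew/\cAlt\to\cA/\cAlt\xrightarrow{\ \xi\ }\cSymd\to0.
\end{gather*}
\end{defn}

Theorem \ref{thm_B} is the orthogonal case of the following. Its deduction from the classification is formal, as it is in \cite[5.2]{GNR}.

\begin{thm}\label{thm_obstructions}
Let $(\cA,\sigma)$ be as above.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{obs_i} The linear forms on $\cA$ which restrict to semi-traces are the forms $\Trd(\ell\und)$ with $\ell\in\cA(S)$ and $\ell+\sigma(\ell)=1$. One exists if and only if $\Omega(\cA,\sigma)=0$.
\item\label{obs_ii} A semi-trace exists if and only if $\omega(\cA,\sigma)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{obs_i}: By regularity, a linear form on $\cA$ is $\langle\ell,\und\rangle$ for a unique $\ell\in\cA(S)$. Its restriction to $\cSym$ is $f_{\bar\ell}$, which by Theorem \ref{thm_classification} is a semi-trace if and only if $\ell+\sigma(\ell)=1$. By \eqref{eq_connecting}, such an $\ell$ exists if and only if $\Omega(\cA,\sigma)=0$.

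\noindent\ref{obs_ii}: By \eqref{eq_connecting}, $\omega(\cA,\sigma)=0$ if and only if $\xi(\lambda)=1$ for some $\lambda\in(\cA/\cAlt)(S)$. Now apply Theorem \ref{thm_classification}.
\end{proof}

\begin{cor}
Both obstructions vanish if $2$ is invertible on $S$ or if $S$ is affine. In the affine case every semi-trace is the restriction of $\Trd(\ell\und)$ for some $\ell\in\cA(S)$ with $\ell+\sigma(\ell)=1$, and $\ell$ is unique modulo $(\Id-\sigma)\cA(S)$.
\end{cor}

\begin{proof}
For the vanishing it is enough to solve $\ell+\sigma(\ell)=1$ in $A=\cA(S)$. If $2$ is invertible, take $\ell=\frac12$. If $S=\Spec(R)$, then the hypothesis $1\in\cSymd(S)$ says that the class of $1$ in $A/(\Id+\sigma)A$ becomes zero after a faithfully flat extension of $R$. Hence this class is zero. The last claim follows from \eqref{eq_affine} and Theorem \ref{thm_obstructions}\ref{obs_i}.
\end{proof}

\section{Examples with Non-trivial Obstructions}\label{sec_examples}

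Each of the three examples is locally isomorphic to $\Mat_2(\cO)$ with the orthogonal involution
\[
\sigma_0\colon\begin{bmatrix}a&b\\c&d\end{bmatrix}\mapsto\begin{bmatrix}d&b\\c&a\end{bmatrix}.
\]
They are locally quadratic because $E_{11}+\sigma_0(E_{11})=1$. We write $f_0$ for the semi-trace given by $E_{11}$, which sends a $\sigma_0$--symmetric matrix to its diagonal entry.

\subsection{Non-trivial Strong Obstruction}
This is the construction of \cite[6.1]{GNR}, with the group $\mu_2\times\ZZ/2\ZZ$ used there reduced to $\ZZ/2\ZZ$. Let $X$ be an ordinary elliptic curve over an algebraically closed field $k$ of characteristic $2$, and let $S$ be its quotient by translation by the point of order $2$. Then $X\to S$ is a $\ZZ/2\ZZ$--torsor and $\cO(X)=k$. For $w=E_{12}+E_{21}$, the inner automorphism $\Inn(w)$ has order $2$ and preserves $\sigma_0$ and $f_0$. Twisting $(\Mat_2(\cO),\sigma_0,f_0)$ by $X$ through this action gives an algebra $\cQ$ over $S$ with a quadratic pair $(\theta,f)$.

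\begin{lem}
We have $\omega(\cQ,\theta)=0$ and $\Omega(\cQ,\theta)\neq0$.
\end{lem}

\begin{proof}
The first claim holds because $f$ exists. By descent, $\cQ(S)$ is the set of fixed points of $\Inn(w)$ in $\Mat_2(k)$, namely $k+kw$. Each of its elements $\ell$ is symmetric, so $\ell+\theta(\ell)=2\ell=0\neq1$.
\end{proof}

\subsection{Non-trivial Weak Obstruction}
The example in \cite[6.4]{GNR} uses Serre's construction of Galois covers of smooth projective varieties with prescribed group. The projective plane already suffices. Let $k$ be any field of characteristic $2$, let $S=\PP^2_k$, and define a bundle $\cE$ of rank $2$ by the Euler sequence
\[
0\to\cO(-1)\xrightarrow{(x_0,x_1,x_2)}\cO^3\to\cE\to0.
\]
Put $\cQ=\cEnd(\cE)$ and $\theta(a)=\Trd(a)-a$. Since $2=0$, in any local basis $\theta$ is $\sigma_0$.

\begin{lem}
We have $\omega(\cQ,\theta)\neq0$.
\end{lem}

\begin{proof}
Let $\cL=\bigwedge^2\cE$. For sections $u,v$ of $\cE$, the map $m\mapsto u\otimes(v\wedge m)$ is a section $\varphi(u,v)$ of $\cQ\otimes\cL$. In a local basis its matrix is $\left[\begin{smallmatrix}u_1v_2&u_1v_1\\u_2v_2&u_2v_1\end{smallmatrix}\right]$, so it has trace $u\wedge v$ and $\theta$ sends it to $\varphi(v,u)$. As in \cite[5.11]{KMRT}, a semi-trace $f$ would therefore give a quadratic form $q\colon\cE\to\cL$, $q(u)=(f\otimes\Id)(\varphi(u,u))$, with polar form $u\wedge v$.

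Let $e_0,e_1,e_2\in\cE(S)$ be the images of the standard basis. The Euler sequence identifies $\cL$ with $\cO(1)$ so that $e_i\wedge e_j=x_l$ whenever $\{i,j,l\}=\{0,1,2\}$. Each $q(e_i)$ is then a linear form in $x_0,x_1,x_2$. Apply $q$ to the relation $\sum_i(x_i/x_0)e_i=0$ on the chart $x_0\neq0$, and multiply by $x_0^2$. This yields the polynomial identity
\[
x_0^2\,q(e_0)+x_1^2\,q(e_1)+x_2^2\,q(e_2)+3x_0x_1x_2=0.
\]
It is false, as $x_0x_1x_2$ has coefficient $1$. So there is no semi-trace.
\end{proof}

The non-existence of $q$ says that the natural surjection from the symmetric square of $\cE$ onto $\bigwedge^2\cE$ does not split. We claim no novelty for this fact; see \cite[\S1]{RR} for the surjection.

\subsection{Obstructions Which Vanish Modulo $2$}
Here we adapt the gluing of \cite[6.7]{GNR} to the projective line $S$ over $R=\ZZ/4\ZZ$, with charts $U_1=\Spec(R[x])$ and $U_2=\Spec(R[x^{-1}])$. The matrix
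\[
g=\begin{bmatrix}x&2\\0&x^{-1}\end{bmatrix}
\]
satisfies $\sigma_0(g)=g^{-1}$, so $\Inn(g)$ commutes with $\sigma_0$. Define $(\cQ,\theta)$ by gluing two copies of $(\Mat_2(\cO),\sigma_0)$, identifying $a$ on the first chart with $gag^{-1}$ on the second.

\begin{lem}
Both obstructions of $(\cQ,\theta)$ are non-zero, and both vanish after base change to $\PP^1_{\FF_2}$.
\end{lem}

\begin{proof}
A semi-trace of $(\cQ,\theta)$ would give semi-traces $f_i$ of $\sigma_0$ over $U_i$ with $f_1(s)=f_2(gsg^{-1})$ on the overlap. We have $gE_{21}g^{-1}=2x^{-1}\cdot1+x^{-2}E_{21}$ and $f_2(1)=\Trd(E_{11})=1$, whence
\[
f_1(E_{21})=2x^{-1}+x^{-2}f_2(E_{21}).
\]
Since $f_1(E_{21})\in R[x]$ and $f_2(E_{21})\in R[x^{-1}]$, the coefficients of $x^{-1}$ disagree. Thus no semi-trace exists, and both obstructions are non-zero by Theorem \ref{thm_obstructions}. Modulo $2$ the matrix $g$ is diagonal, so the two copies of $E_{11}$ glue to a global $\ell$ with $\ell+\theta(\ell)=1$.
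\end{proof}

\begin{remark}
Each example gives one of every even degree $2m$ over the same base. Equip $\Mat_m(\cQ)$ with the orthogonal involution $(a_{ij})\mapsto(\theta(a_{ji}))$. The linear maps $a\mapsto\operatorname{diag}(a,\dots,a)$ and $(a_{ij})\mapsto a_{11}$ preserve $1$ and commute with the involutions. Over any $S$--scheme they therefore transport solutions of $\ell+\sigma(\ell)=1$, and of $\xi(\lambda)=1$, in both directions. Hence $\Mat_m(\cQ)$ is locally quadratic, and each of its obstructions vanishes if and only if the corresponding one for $\cQ$ does.
\end{remark}

\end{document}
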